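\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\eqdef}{\triangleq}

\begin{document}

\title{The Extremal Input Entropies of the Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly random string loses $k$ random letters, and the remaining string $x$ is observed. Atashpendar, Roscoe, and Ryan conjectured that the entropy of the original string given $x$ is smallest when $x$ is constant and largest when $x$ is alternating. Both statements are known for $k\le 2$. We settle the conjecture, in which the posterior distribution is a P\'olya string model. The first statement is true for all lengths and all alphabets. The second is false for every $k\ge3$ once $x$ is long enough: a maximizer then consists of an explicit number of alternating segments of nearly equal length. It is also false for every fixed fraction of deletions, by a margin linear in the length.
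\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{eletions} differ from erasures in that the receiver is not told where they occurred. A received string may therefore be explained by many transmitted strings, and by each of them in several ways. Counting these explanations is a basic difficulty in the study of the deletion channel \cite{Mit09}. One consequence is that, even for a uniform input, some outputs reveal more about the input than others.

Atashpendar, Roscoe, and Ryan \cite{ARR15} met this effect while estimating the leakage in quantum key distribution. Suppose that $k$ random positions are deleted from a uniform binary string, leaving a string $x$ of length $m$. On the basis of experiments, they conjectured that the posterior entropy of the input is minimized by the constant strings $x$ and maximized by the alternating strings (see also \cite{ABC18,AMRR18}).

The minimization statement was proved for $k=1,2$ in \cite{ABC18}, and for fixed $m$ and $k\to\infty$ in \cite{AMRR18}. The maximization statement was proved for $k=1$ in \cite{Ata20,SSBY22}. Singhvi \emph{et al.} \cite{SSBY24} studied $k\le2$ in detail and left the maximum for $k=2$ open. Very recently, Ma and Zhang \cite{MZ26} showed that the alternating strings are the only maximizers for $k=2$. To our knowledge these are all the known cases, and every one of them agrees with the conjecture. The proofs for $k\le2$ rest on explicit enumeration, which becomes unwieldy as $k$ grows.

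The goal of this paper is to decide both statements. We prove the minimization statement for all $m$, $k$, and alphabets, in the stronger form of majorization (Theorem~\ref{th:min}). For fixed $k$ and large $m$, we find the number of repeated letters in a maximizer and their asymptotic positions. This shows that the maximization statement fails for \emph{every} $k\ge3$ (Theorem~\ref{th:fixed}). Finally, we show that when any fixed fraction of the letters is deleted, the alternating strings miss the maximum by a linear number of bits (Theorem~\ref{th:linear}).

Our setting is one of the P\'olya string models of Elishco, Farnoud, Schwartz, and Bruck \cite{EFSB18}, who do not consider deletions. The posterior above is exactly their interspersed-duplication system, with seed $x$ and noise parameters $\delta_0=\delta_1=1/2$. We use their observation that the histories of such a system are equally likely, so its entropy is determined by how many histories lead to each string. Section~\ref{sec:linear} also resembles their treatment of tandem duplication, in that a string that grows at random places is traded for one generated from left to right by independent variables, whose entropy is then bounded by revealing a hidden variable. The last step goes back to Birch \cite{Bir62}.

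Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:min} treats the minimum. Sections~\ref{sec:fixed} and~\ref{sec:linear} treat the maximum for a fixed number and a fixed fraction of deletions, respectively. Section~\ref{sec:conc} compares the results and lists what remains open.

\section{Preliminaries}\label{sec:prelim}

The alphabet $\Sigma$ has size $q\ge2$ and contains the letter $0$. We write $[n]\eqdef\{1,\dots,n\}$, and $|w|$ for the length of a string $w$. Logarithms are binary, $H$ denotes entropy, and $I$ denotes mutual information. Throughout, $x\in\Sigma^m$ and $n\eqdef m+k$. An \emph{embedding} of $x$ in a string $y$ is a set of positions whose deletion from $y$ leaves $x$. The number of embeddings is denoted by $\omega_x(y)$.

\begin{definition}
Let $S_x(0)\eqdef x$. The string $S_x(i)$ is obtained from $S_x(i-1)$ by inserting a uniform letter at a uniformly chosen one of the $m+i$ places, all choices being independent. We set $H_k(x)\eqdef H(S_x(k))$.
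\end{definition}

The \emph{history} of $S_x(k)$ consists of the set of positions held by inserted letters, together with these letters. As in \cite[Sec.~V]{EFSB18}, the final positions of the first, second, \dots, $k$th inserted letters form a uniformly distributed list. Hence the $q^k\binom nk$ histories are equally likely, and
\[
\Pr(S_x(k)=y)=\frac{\omega_x(y)}{q^k\binom nk}.
\]
Deleting a uniform $k$-set from $y$ gives $x$ with probability $\omega_x(y)/\binom nk$. By Bayes' rule, $S_x(k)$ thus has the posterior distribution of a uniform input given the output $x$. So $H_k(x)$ is the entropy in the conjecture, and
\begin{equation}\label{eq:hist}
H_k(x)=\log\left(q^k\binom nk\right)-\Lambda_k(x),\qquad
\Lambda_k(x)\eqdef\E\log\omega_x(S_x(k)).
\end{equation}

Except in Section~\ref{sec:min}, we take $\Sigma=\{0,1\}$ and write $\bar a\eqdef1-a$. The alternating string $0101\cdots$ of length $m$ is denoted by $\alt_m$. Complementing all letters of $x$ does not change $H_k(x)$.

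The string $x$ has $m+1$ \emph{gaps}, numbered $0,\dots,m$, where gap $g$ comes after the first $g$ letters. A history is equivalently a uniform multiset of $k$ gaps, filled with uniform letters. A gap $g\in[m-1]$ is a \emph{repeat} if $x_g=x_{g+1}$. Cutting $x$ at its $r$ repeats gives $r+1$ alternating \emph{segments}. A \emph{run} is a maximal constant substring, and the run lengths $\rho$ of $x$ satisfy $\sum(\rho-1)=r$.

Two single deletions from a string give the same result exactly when they lie in the same run. A run of length $\rho$ is lengthened by $\rho+1$ of the $2(m+1)$ single insertions, and every other single insertion forms a run by itself. Therefore
\begin{equation}\label{eq:one}
\Lambda_1(x)=\frac1{2(m+1)}\sum_{\text{runs}}(\rho+1)\log(\rho+1).
\end{equation}

\begin{example}
The string $x=010010$ has one repeat, two segments equal to $010$, and run lengths $1,1,2,1,1$. Thus $\Lambda_1(x)=(8+3\log3)/14$, which exceeds $\Lambda_1(\alt_6)=12/14$.
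\end{example}

\section{Minimum Entropy}\label{sec:min}

We pass from $x$ to the constant string $0^m$ in $n$ steps, in the manner of Lindeberg's replacement method. The steps are indexed by the positions of $y$ rather than by the letters of $x$.

\begin{lemma}\label{lem:convex}
For every $x\in\Sigma^m$ and every convex function $f$ on $[0,\binom nk]$,
\[
\sum_{y\in\Sigma^n}f(\omega_x(y))\le\sum_{y\in\Sigma^n}f(\omega_{0^m}(y)).
\]
\end{lemma}
\begin{IEEEproof}
For $0\le t\le n$, let $N_t(y)$ count the tuples $i_1<\dots<i_m$ in $[n]$ such that $y_{i_j}=0$ whenever $i_j\le t$, and $y_{i_j}=x_j$ whenever $i_j>t$. Then $N_0=\omega_x$ and $N_n=\omega_{0^m}$.

Fix $t\in[n]$ and all the letters of $y$ except $y_t$. At positions other than $t$, the counts $N_{t-1}$ and $N_t$ impose the same conditions. Among the tuples meeting these conditions, let $A$ be the number that avoid $t$. Let $B_a$ be the number that have $i_j=t$ for some $j$ with $x_j=a$. Then
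\[
N_{t-1}(y)=A+B_{y_t},\qquad N_t(y)=A+\mathbf 1[y_t=0]\sum_{a\in\Sigma}B_a .
\]
The function $u\mapsto f(A+u)-f(A)$ is convex and vanishes at $0$, so it is superadditive for $u\ge0$. Hence
\[
\sum_{a\in\Sigma}f(A+B_a)\le f\Big(A+\sum_{a\in\Sigma}B_a\Big)+(q-1)f(A).
\]
The two sides are the sums of $f(N_{t-1}(y))$ and of $f(N_t(y))$ over $y_t$. Summing over the other letters, and then chaining the inequalities for $t=1,\dots,n$, proves the claim.
\end{IEEEproof}

\begin{theorem}\label{th:min}
Let $q\ge2$, $m,k\ge1$, and $x\in\Sigma^m$. The distribution of $S_{0^m}(k)$ majorizes that of $S_x(k)$. Moreover, $H_k(x)\ge H_k(0^m)$, with equality if and only if $x$ is constant.
\end{theorem}
\begin{IEEEproof}
By the Hardy--Littlewood--P\'olya criterion, Lemma~\ref{lem:convex} is the majorization claim. All constant strings have the same entropy, so suppose that $x$ is not constant.

The sum $\sum_y\omega_x(y)^2$ counts the triples $(y,P,P')$ in which $P,P'$ are $m$-subsets of $[n]$ and $y$ spells $x$ on both. A pair $(P,P')$ contributes either $0$ or $q^{n-|P\cup P'|}$. For $0^m$ it always contributes the latter, whereas for $x$ the pair $P=\{1,\dots,m\}$, $P'=\{2,\dots,m+1\}$ contributes $0$. Thus
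\[
\sum_y\omega_x(y)^2<\sum_y\omega_{0^m}(y)^2.
\]
The function $f(u)=u\ln u-u^2/\big(2\binom nk\big)$ is convex on $[0,\binom nk]$. Adding a suitable multiple of the last inequality to Lemma~\ref{lem:convex} for this $f$ gives
\[
\sum_y\omega_x(y)\ln\omega_x(y)<\sum_y\omega_{0^m}(y)\ln\omega_{0^m}(y).
\]
This says that $\Lambda_k(x)<\Lambda_k(0^m)$, and \eqref{eq:hist} completes the proof.
\end{IEEEproof}

By majorization, the constant strings also minimize every R\'enyi entropy.

\section{Maximum Entropy: A Fixed Number of Deletions}\label{sec:fixed}

In this section $k\ge2$ is fixed, $m\to\infty$, and implied constants may depend on $k$. By \eqref{eq:hist} we need to minimize $\Lambda_k$.

Two effects compete. By \eqref{eq:one}, a repeat makes single insertions more ambiguous. On the other hand, suppose that the two letters $\bar aa$ are inserted into a gap between $a$ and $\bar a$. We call this a \emph{hidden pair}. It merely lengthens a segment by two, and so it could have been inserted anywhere in that segment. Repeats shorten the segments and reduce this ambiguity. The role of alternating segments for two errors is familiar from \cite{SSBY24,MZ26}. We show that for $k\ge3$ the second effect wins.

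\subsection{Strings with Few Repeats: $r=O(1)$}

Call a gap \emph{special} if it is $0$, $m$, or a repeat. Let $B$ be the set of gaps within distance $2k$ of a special gap. We use the following fact for strings $y$ obtained from $x$ by at most $k$ insertions.

\smallskip
\noindent(F) \emph{If a letter is inserted in a gap $g\notin B$, then every embedding of $x$ in $y$ keeps at most one letter of the run of $y$ that contains it.}
\smallskip

Indeed, this run contains at most one original letter, because $x$ alternates around $g$. It therefore has length at most $k+1$, and its positions lie in $[g+1-k,g+2k]$. An embedding that kept two of its letters would give a repeat of $x$ in $[g+1-2k,g+2k]$, contrary to $g\notin B$.

Two insertions are \emph{close} if their gaps are equal or neighboring. An insertion is \emph{isolated} if it lies outside $B$ and is close to no other. An isolated insertion equals exactly one of its two neighbors, and we call that letter of $x$ \emph{marked}.

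\begin{lemma}\label{lem:reduce}
Let $y$ arise from a history with $i$ isolated insertions, and let $y'$ be the string obtained by omitting them. Then
\[
\omega_x(y)=\sum_{J}2^{\,i-s(J)},
\]
where $J$ ranges over the embeddings of $x$ in $y'$, and $s(J)$ is the number of marked letters deleted by $J$. Each marked letter is a run by itself in $y'$.
\end{lemma}
\begin{IEEEproof}
The two gaps next to a marked letter are not repeats, and hold no insertion other than the isolated one. Hence the marked letter forms a run of length two in $y$ and of length one in $y'$. By (F), an embedding in $y$ deletes one or both letters of each of these $i$ runs. Contracting the runs gives an embedding $J$ in $y'$, which respectively keeps or deletes the marked letter. Conversely, a marked letter kept by $J$ can be lifted to $y$ in two ways, and a deleted one in a single way.
\end{IEEEproof}

\begin{lemma}\label{lem:expand}
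Fix $r_0$. Uniformly over strings $x\in\Sigma^m$ with $r\le r_0$ repeats and segment lengths $\ell_0,\dots,\ell_r$,
\[
\Lambda_k(x)=k\Lambda_1(x)+\frac{k(k-1)}{4m}\left(3\log\frac34+\sum_{i=0}^r\frac{\ell_i}m\log\frac{\ell_i}4\right)+O\left(\frac{\log m}{m^2}\right).
\]
\end{lemma}
\begin{IEEEproof}
Let $y=S_x(k)$. Let $w_j$ be the number of embeddings of $x$ in the string obtained by making only the $j$th insertion. Each gap receives $k/(m+1)$ insertions on average, with uniform letters, so
\[
\E\sum_{j=1}^k\log w_j=k\Lambda_1(x).
\]
It remains to find the mean of $\Delta\eqdef\log\omega_x(y)-\sum_j\log w_j$. Note that $|\Delta|\le k\log n$, and that $w_j=2$ for insertions outside $B$.

Call an insertion in $B$, or a close pair of insertions, an \emph{accident}. Since $|B|=O(1)$, only $O(m^{k-2})$ multisets of gaps have two or more accidents. They contribute $O(m^{-2}\log m)$ to $\E\Delta$. We go through the other histories, with $y'$ as in Lemma~\ref{lem:reduce}.

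\emph{No close pair.} At most one insertion lies in $B$, and the rest are isolated. If $y'=x$, then $\omega_x(y)=2^k$. Otherwise the embeddings in $y'$ delete one letter from the run of the remaining insertion, and this run has no marked letter. In both cases $\Delta=0$.

\emph{One close pair, and no insertion in $B$.} The other $k-2$ insertions are isolated. The pair may occupy one gap twice, or two neighboring gaps. For each such placement outside $B$, the probability that it occurs with no other accident is
\begin{equation}\label{eq:pair}
\frac{m^{k-2}/(k-2)!}{\binom{m+k}k}\big(1+O(1/m)\big)=\frac{k(k-1)}{m^2}\big(1+O(1/m)\big).
\end{equation}
There are four equally likely choices of the two letters.
\begin{itemize}
\item In a single gap between $a$ and $\bar a$, the letters $aa$ and $\bar a\bar a$ create a run of length three in $y'$. The letters $a\bar a$ create two runs of length two. The letters $\bar aa$ form a hidden pair.
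\item In neighboring gaps, a run of length three is created if both letters equal the letter between them. The other three choices create two runs of length two.
\end{itemize}
Suppose that the pair is not hidden. By (F), the embeddings in $y'$ are obtained by keeping exactly one letter of each new run, and none of them deletes a marked letter. So $\Delta=\log(3/4)$ for a run of length three, and $\Delta=0$ for two runs of length two. By \eqref{eq:pair}, these histories contribute
\[
\frac{k(k-1)}{4m}\cdot3\log\frac34+O(m^{-2}).
\]

Now suppose that the pair is hidden in segment $i$. Then $y'$ has the same first letter and segment lengths as $x$, except that $\ell_i$ has become $\ell_i+2$. Let $\{t,t'\}$, $t<t'$, be an embedding in $y'$.

Assume first that $t'>t+1$. Either $t$ is an end of a segment of $y'$, or its deletion joins two equal letters, in which case $t-1$ is a repeat of $x$. This leaves $O(1)$ values of $t$, and in the same way $O(1)$ values of $t'$.

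Assume next that $t'=t+1$. Apart from $O(1)$ cases, both positions lie in one segment of length at least three. Deleting them shortens that segment by two and changes nothing else. The result is $x$ exactly when this is segment $i$, which gives $\ell_i+1$ embeddings.

Altogether there are $\ell_i+O(1)$ embeddings in $y'$, of which $O(1)$ delete a marked letter. Lemma~\ref{lem:reduce} gives $\omega_x(y)=2^{k-2}(\ell_i+O(1))$, and also $\omega_x(y)\ge\ell_i$. Thus $\Delta=\log(\ell_i/4)+O(1/\ell_i)$. Segment $i$ has $\ell_i-O(1)$ gaps outside $B$, so by \eqref{eq:pair} it contributes
\[
\frac{k(k-1)}{4m^2}\,\ell_i\log\frac{\ell_i}4+O\left(\frac{\log m}{m^2}\right).
\]
Adding the contributions proves the lemma.
\end{IEEEproof}

\subsection{Arbitrary Strings: $0\le r<m$}

A cruder estimate excludes strings with many repeats.

\begin{lemma}\label{lem:crude}
There is a constant $C=C(k)$ such that, for all large $m$ and all $x\in\Sigma^m$ with $r$ repeats,
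\[
\Lambda_k(x)\ge k+\frac1m\left(\frac r8+\frac{k(k-1)}4\log\frac m{r+1}-C\right).
\]
\end{lemma}
\begin{IEEEproof}
Since $\log\omega_x(S_x(k))\ge0$, it suffices to add the contributions of two disjoint events.

The first event is that the gaps of the insertions are pairwise more than $8$ apart. It has probability $1-O(1/m)$. Put $v_j\eqdef\min(w_j,5)$, with $w_j$ as above. On this event, the $j$th insertion lies in a block of $v_j$ consecutive equal letters, and these blocks can be chosen disjoint. Deleting any one letter from each block gives $x$, so $\omega_x(y)\ge\prod_jv_j$. The $v_j$ are bounded, so, as in \eqref{eq:one}, the event contributes at least
\[
\frac k{2(m+1)}\sum_{\text{runs}}(\rho+1)\log\min(\rho+1,5)-O(1/m).
\]
Each summand is at least $2\rho+(\rho-1)/4$. This is checked directly for $\rho\le3$, and follows from $\log5>9/4$ for $\rho\ge4$. The sum is therefore at least $2m+r/4$, and the contribution is at least $k+r/(8m)-O(1/m)$.

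The second event is that one gap holds a hidden pair, and the other insertions lie in distinct other gaps. For each of the $\ell_i-1$ gaps inside segment $i$, this has probability
\[
\frac14\binom m{k-2}\Big/\binom{m+k}k=\frac{k(k-1)}{4m^2}\big(1-O(1/m)\big).
\]
The embeddings that delete the other $k-2$ insertions already show that $\omega_x(y)\ge\ell_i$. By convexity and $\log\ell_i\le\ell_i$,
\[
\sum_i(\ell_i-1)\log\ell_i\ge m\log\frac m{r+1}-m.
\]
The second event thus contributes at least $\frac{k(k-1)}{4m}\log\frac m{r+1}-O(1/m)$.
\end{IEEEproof}

To state the result, define for integers $r\ge0$
\[
\Phi_k(r)\eqdef(k-1)\log(r+1)-2r\log\frac{27}{16}.
\]
The increment $\Phi_k(r)-\Phi_k(r-1)=\log\big(\frac{256}{729}(1+1/r)^{k-1}\big)$ is strictly decreasing in $r$. It is never zero, since that would require $(r+1)^{k-1}=729$ and $r^{k-1}=256$. Hence $\Phi_k$ has the unique maximizer
\[
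r_k\eqdef\left\lfloor\frac1{(729/256)^{1/(k-1)}-1}\right\rfloor .
\]
For instance, $r_2,\dots,r_6$ are $0,1,2,3,4$. We have $r_k\ge1$, and hence $\Phi_k(r_k)>0$, exactly when $2^{k-1}>729/256$, that is, when $k\ge3$.

\begin{theorem}\label{th:fixed}
Fix $k\ge2$. As $m\to\infty$,
\[
\max_{x\in\{0,1\}^m}H_k(x)=H_k(\alt_m)+\frac{k\,\Phi_k(r_k)}{4m}+O\left(\frac{\log m}{m^2}\right).
\]
For all large $m$, every maximizer has exactly $r_k$ repeats, and each of its segments has length $m/(r_k+1)+O(\sqrt{m\log m})$. In particular, for every $k\ge3$ and all large $m$, the alternating strings do not maximize $H_k$.
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:expand} and \eqref{eq:one} give
\[
\Lambda_k(\alt_m)=k+\frac{k(k-1)}{4m}\log m+O(1/m).
\]
A maximizer $x$ has $\Lambda_k(x)\le\Lambda_k(\alt_m)$. By Lemma~\ref{lem:crude}, its number of repeats satisfies $r/8-\frac{k(k-1)}4\log(r+1)\le O(1)$. So $r\le r_0$ for some $r_0=r_0(k)$, which we may take to be at least $r_k$.

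Put $\varphi(\rho)\eqdef(\rho+1)\log(\rho+1)-2\rho$. For any $x$ with $r\le r_0$ repeats, Lemma~\ref{lem:expand} and \eqref{eq:one} yield
\begin{equation}\label{eq:diff}
H_k(x)-H_k(\alt_m)=\frac k{4m}\left((k-1)\sum_{i=0}^r\frac{\ell_i}m\log\frac m{\ell_i}-2\sum_{\text{runs}}\varphi(\rho)\right)+O\left(\frac{\log m}{m^2}\right).
\end{equation}
The function $\varphi$ is convex, with $\varphi(1)=0$ and $\varphi(2)=\log(27/16)$. Hence $\sum\varphi(\rho)\ge r\log(27/16)$, with equality when no run is longer than two. The main parenthesis in \eqref{eq:diff} is therefore at most
\[
\Phi_k(r)-(k-1)\mathcal D,
\]
where $\mathcal D\ge0$ is the relative entropy of $(\ell_i/m)_{i=0}^r$ with respect to the uniform distribution.

A string with $r_k+1$ segments whose lengths differ by at most one makes that parenthesis equal to $\Phi_k(r_k)+O(1/m)$. This proves the formula for the maximum. It also shows that every maximizer satisfies
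\[
\Phi_k(r_k)-\Phi_k(r)+(k-1)\mathcal D=O\left(\frac{\log m}m\right).
\]
For large $m$ this forces $r=r_k$, and Pinsker's inequality gives the segment lengths.
\end{IEEEproof}

\begin{example}
Let $k=3$ and let $m$ be even. Take $x$ to be $\alt_{m/2}$ followed by its reversal, so that its only repeat is in the middle. By \eqref{eq:diff},
\[
H_3(x)-H_3(\alt_m)=\frac3{4m}\log\frac{1024}{729}+O\left(\frac{\log m}{m^2}\right),
\]
and the main term is about $0.368/m$ bits. For $k=2$ the same string has main term $\frac1{2m}\log\frac{512}{729}<0$, in agreement with \cite{MZ26}.
\end{example}

\section{Maximum Entropy: A Fixed Fraction of Deletions}\label{sec:linear}

We now let $m/n\to p\in(0,1)$, and measure the leakage
\[
D_k(x)\eqdef m+k-H_k(x).
\]
Implied constants may depend on $p$. The competing string will be an alternating string into which a small fraction $\epsilon$ of random letters has already been inserted. This lowers the leakage of the alternating part by an amount of order $\epsilon m$. We will show that knowing the extra letters adds only $o(\epsilon)m$.

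\subsection{Independent Gaps}

\begin{lemma}\label{lem:mono}
For all $x\in\Sigma^m$ and $k,j\ge0$,
\[
0\le D_k(x)-D_{k+j}(x)\le\log\binom{m+k+j}j.
\]
\end{lemma}
\begin{IEEEproof}
Let $J$ be the set of positions of the last $j$ inserted letters in $S_x(k+j)$. Then $H(S_x(k+j)\mid J)=H_k(x)+j$, and $H(J)=\log\binom{m+k+j}j$. The entropy $H_{k+j}(x)$ lies between the first quantity and the sum of the two.
\end{IEEEproof}

Let $\mu_p$ be the distribution on finite binary strings given by $\mu_p(w)\eqdef p\,((1-p)/2)^{|w|}$. Define
\[
G_p(x)\eqdef W_0\,x_1W_1\,x_2W_2\cdots x_mW_m,
\]
where the $W_i$ are independent with distribution $\mu_p$. Histories with the same number of insertions are again equally likely. Thus, given that its length is $m+k$, the string $G_p(x)$ is distributed as $S_x(k)$.

For independent random strings $P$ and $Q$, conditioning on either of them shows that $\max(H(P),H(Q))\le H(PQ)\le H(P)+H(Q)$. Applying this to the concatenations that define $G_p$, we get
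\begin{equation}\label{eq:concat}
H(G_p(x))\le H(G_p(xx'))\le H(G_p(x))+H(G_p(x')).
\end{equation}

\begin{lemma}\label{lem:rate}
Let $m\to\infty$ with $m/(m+k)\to p\in(0,1)$. Then $H_k(x)=H(G_p(x))+o(m)$, uniformly over $x\in\Sigma^m$. The limit
\[
\delta(p)\eqdef\lim\frac{D_k(\alt_m)}m=\frac1p-\lim\frac{H(G_p(\alt_m))}m
\]
exists, is positive, and is nondecreasing in $p$.
\end{lemma}
\begin{IEEEproof}
Let $K$ be the number of insertions in $G_p(x)$. It is a sum of $m+1$ independent geometric variables, so $H(K)=O(\log m)$ and $\E|K-k|=o(m)$. We have $H(G_p(x))=H(K)+\E H_K(x)$. By Lemma~\ref{lem:mono}, with $j=|K-k|$,
\[
|H_K(x)-H_k(x)|\le j+j\log\frac{e(n+j)}j .
\]
The right side is concave in $j$, so its mean is $o(m)$ by Jensen's inequality. This proves the first claim.

The sequence $H(G_p(\alt_m))$ is subadditive by \eqref{eq:concat}, so the limit exists by Fekete's lemma. It is nondecreasing in $p$ by Lemma~\ref{lem:mono}.

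For positivity, consider two adjacent positions of $S_{\alt_m}(k)$. With probability $\theta=\frac{m(m-1)}{n(n-1)}$ both hold original letters, which then differ. Otherwise the two letters differ with probability $1/2$. Describing the string by its first letter and its consecutive differences gives
\[
H_k(\alt_m)\le1+(n-1)\,h\left(\frac{1+\theta}2\right),
\]
where $h$ is the binary entropy function. Since $\theta\to p^2>0$, we obtain $\delta(p)>0$.
\end{IEEEproof}

\subsection{Sparse Defects: $\epsilon\to0$}

Let $0<\epsilon\le1/2$ and $p'\eqdef p(1-\epsilon)$. Draw $U$ from $\mu_{1-\epsilon}$, and let $W\eqdef G_p(U)$. The pair $(U,W)$ can be generated by independent steps of three kinds:
\begin{itemize}
\item with probability $1-p$, append a uniform letter to $W$ only;
\item with probability $p\epsilon$, append the same uniform letter to $U$ and $W$;
\item with probability $p'$, stop.
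\end{itemize}
Hence $W$ has distribution $\mu_{p'}$. Given $W$, each of its letters belongs to $U$ independently with probability $\eta\eqdef p\epsilon/(1-p')\le\epsilon/(1-p)$.

Let $(U_i,W_i)_{i\ge0}$ be independent copies of $(U,W)$. Group them in twos by setting
\[
Z_i\eqdef(U_{2i-2},U_{2i-1}),\qquad V_i\eqdef(W_{2i-2},W_{2i-1}),\qquad i\ge1.
\]
Write $\pi(z)$ for the distribution of $Z_1$, and $\pi(z|v)$ for its distribution given $V_1=v$. Define
\[
R(v,v')\eqdef\sum_z\frac{\pi(z|v)\pi(z|v')}{\pi(z)}-1=\sum_z\frac{(\pi(z|v)-\pi(z))(\pi(z|v')-\pi(z))}{\pi(z)} .
\]
Both $R$ and $1+R$ are positive semidefinite kernels, and $1+R\ge0$. Also, $\E R(v,V_1)=0$ for every $v$.

\begin{lemma}\label{lem:kernel}
As $\epsilon\to0$, $\E R(V_1,V_1)^2=O(\epsilon^2)$.
\end{lemma}
\begin{IEEEproof}
If $|w|=g$, then $\Pr(|U|=j\mid W=w)\le(g\eta)^j/j!$. Every $u$ of length $j$ has $\Pr(U=u)=(1-\epsilon)(\epsilon/2)^j$. Using $(2j)!\le4^j(j!)^2$, we get
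\[
\sum_u\frac{\Pr(U=u\mid W=w)^2}{\Pr(U=u)}\le\frac1{1-\epsilon}\sum_{j\ge0}\frac{(2g^2\eta^2/\epsilon)^j}{(j!)^2}\le\frac{\cosh(\gamma g\sqrt\epsilon)}{1-\epsilon},
\]
where $\gamma\eqdef3/(1-p)$. The quantity $1+R(v,v)$ is a product of two such sums. So if the two strings in $v$ have total length $g$, then
\[
0\le R(v,v)\le\frac{\cosh(\gamma g\sqrt\epsilon)}{(1-\epsilon)^2}-1\le\epsilon\,(8+\gamma^2g^2)\,e^{\gamma g\sqrt\epsilon}.
\]
For $v=V_1$, the length $g$ is a sum of two geometric variables with ratio $1-p'\le1-p/2$. The claim follows.
\end{IEEEproof}

The next proof bounds an information by the overlap of two independent explanations of the same output. This is the standard second-moment, or two-replica, method; see \cite{JP26} for its use with subsequence embeddings. Hidden pairs will make the two explanations drift apart.

\begin{lemma}\label{lem:info}
Let $X\eqdef G_{1-\epsilon}(\alt_\ell)$ and $Y\eqdef G_p(X)$. Then $Y$ is distributed as $G_{p'}(\alt_\ell)$, and
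\[
\iota(\epsilon)\eqdef\limsup_{\ell\to\infty}\frac{I(X;Y)}\ell
\]
satisfies $\iota(\epsilon)=o(\epsilon)$ as $\epsilon\to0$.
\end{lemma}
\begin{IEEEproof}
We may take $X=U_0\,0\,U_1\,1\,U_2\,0\cdots U_\ell$ and $Y=W_0\,0\,W_1\,1\,W_2\,0\cdots W_\ell$. This proves the first claim. Let $Y^\infty$ be the infinite string $W_0\,0\,W_1\,1\cdots$, of which $Y$ is a prefix.

\emph{Step 1: Tokens.} Write $W_{2i-2}=(01)^{e}w$, where $w$ does not begin with $01$. Encode $V_i$ as $e$ \emph{idle} tokens followed by one \emph{active} token, which carries $(w,W_{2i-1})$. An idle token spells $01$. An active token carrying $(w,w')$ spells $w0w'1$. Read in order, the tokens of $V_1,V_2,\dots$ spell $Y^\infty$.

Put $\beta\eqdef((1-p')/2)^2$. Since $\mu_{p'}(01w)=\beta\mu_{p'}(w)$, the tokens are independent and identically distributed. A token is idle with probability $\beta$. It is active and carries two empty strings with probability $p'^2$. These two kinds both spell $01$.

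Let $T_s$ be the $s$th token, with these two kinds replaced by a common symbol $\star$. Let $A_s$ be the indicator that the $s$th token is active. Then $T=(T_s)_{s\ge1}$ determines $Y^\infty$, and $(T,A)$ determines $V_1,V_2,\dots$.

\emph{Step 2: Reduction to one block.} Let $M\eqdef\lfloor1/\epsilon\rfloor$, and write $Z_i^j$ for $(Z_i,\dots,Z_j)$. For $b\ge0$, revealing $V_1^{bM}$ gives
\[
I(Z_{bM+1}^{bM+M};T\mid Z_1^{bM})\le I(Z_{bM+1}^{bM+M};T,V_1^{bM},Z_1^{bM})=I(Z_1^M;T).
\]
The equality holds because, given $V_1^{bM}$, knowing $T$ is the same as knowing the part of $T$ generated by $V_{bM+1},V_{bM+2},\dots$, and the pairs $(Z_i,V_i)$ are independent.

The string $X$ is a function of the first $\lceil(\ell+1)/2\rceil$ variables $Z_i$. The string $Y$ is a function of $T$ and $|Y|$, and $H(|Y|)=O(\log\ell)$. By the chain rule,
\[
\iota(\epsilon)\le\frac{I(Z_1^M;T)}{2M}.
\]
It remains to prove that $I(Z_1^M;T)\to0$ as $\epsilon\to0$.

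\emph{Step 3: Two explanations.} Let $A'$ be a copy of $A$ that is conditionally independent of it given $T$. Let $V'_1,V'_2,\dots$ be determined by $(T,A')$, and put $R_i\eqdef R(V_i,V'_i)$. We have
\[
\Pr(Z_1^M=z\mid T)=\E\Big[\prod_{i=1}^M\pi(z_i|V_i)\,\Big|\,T\Big].
\]
Jensen's inequality therefore gives
\begin{equation}\label{eq:second}
I(Z_1^M;T)\le\log\E\sum_z\frac{\Pr(Z_1^M=z\mid T)^2}{\Pr(Z_1^M=z)}=\log\E\Pi,\qquad\Pi\eqdef\prod_{i=1}^M(1+R_i).
\end{equation}
Each of the sequences $(V_i)$ and $(V'_i)$ is independent and identically distributed. Apply the Cauchy--Schwarz inequality to the kernels, and then to the expectation. With Lemma~\ref{lem:kernel}, this gives
\begin{equation}\label{eq:moments}
\E R_i^2=O(\epsilon^2),\qquad\E\Pi^2\le\big(\E(1+R(V_1,V_1))^2\big)^M=O(1).
\end{equation}
Moreover, $0\le\Pi\le\exp(\sum_iR_i)$. So for every $a>0$,
\[
\E\Pi\le e^a+\Big(\E\Pi^2\cdot\Pr\Big(\sum_iR_i>a\Big)\Big)^{1/2}.
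\]
By \eqref{eq:second}, it suffices to show that $\sum_{i\le M}R_i\to0$ in probability.

\emph{Step 4: The explanations decorrelate.} The triples $(T_s,A_s,A'_s)$ are independent and identically distributed. Let $\tau_i$ and $\tau'_i$ be the indices of the $i$th ones in $A$ and $A'$, with $\tau_0=\tau'_0=0$. Let $\mathcal F_i$ be generated by the triples up to the stopping time $\max(\tau_i,\tau'_i)$. Then $R_i$ is $\mathcal F_i$-measurable. Define
\[
E_i\eqdef\{\tau_i\le\tau'_{i-1}\}\cup\{\tau'_i\le\tau_{i-1}\},
\]
a disjoint union of two events in $\mathcal F_{i-1}$.

On the first of these events, $V_i$ is determined by $\mathcal F_{i-1}$. On the same event, $V'_i$ is formed from the triples after $\max(\tau_{i-1},\tau'_{i-1})=\tau'_{i-1}$, so its conditional distribution is that of $V_1$. The second event is symmetric. Since $\E R(v,V_1)=0$, the variables $R_i\mathbf 1_{E_i}$ are martingale differences. By \eqref{eq:moments},
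\[
\E\Big(\sum_{i\le M}R_i\mathbf 1_{E_i}\Big)^2=O(M\epsilon^2)=O(\epsilon).
\]

Let $Q_s\eqdef\sum_{t\le s}(A_t-A'_t)$. If $E_i$ fails, then at time $s=\max(\tau_{i-1},\tau'_{i-1})$ both $A$ and $A'$ have had exactly $i-1$ ones. Then $Q_s=0$ and $s<\tau_i$. Hence the number of $i\le M$ for which $E_i$ fails is at most the number of zeros of $Q$ before time $\tau_M$.

The process $Q$ is a symmetric random walk with steps $0,\pm1$. A step is nonzero with probability $2\beta p'^2/(\beta+p'^2)$, which is bounded away from $0$ uniformly in $\epsilon$. So $\Pr(Q_s=0)=O((s+1)^{-1/2})$. A token is active with probability at least $3/4$, so $\Pr(\tau_M>2M)=O(1/M)$ by Chebyshev's inequality. It follows that $\sum_{i\le M}\Pr(E_i^c)=O(\sqrt M)$. One more use of the Cauchy--Schwarz inequality gives
\[
\E\Big|\sum_{i\le M}R_i\mathbf 1_{E_i^c}\Big|\le\Big(\sum_{i\le M}\E R_i^2\Big)^{1/2}\Big(\sum_{i\le M}\Pr(E_i^c)\Big)^{1/2}=O(\epsilon^{1/4}).
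\]
Both parts of $\sum_iR_i$ tend to $0$ in probability, as required.
\end{IEEEproof}

\begin{theorem}\label{th:linear}
For every $p\in(0,1)$ there is $c(p)>0$ with the following property. If $m\to\infty$ and $m/(m+k)\to p$, then for all large $m$,
\[
\max_{x\in\{0,1\}^m}H_k(x)\ge H_k(\alt_m)+c(p)\,m .
\]
\end{theorem}
\begin{IEEEproof}
Write $\delta=\delta(p)>0$. By Lemma~\ref{lem:info}, we can fix $\epsilon\in(0,1/2]$ with $\iota(\epsilon)\le\epsilon\delta/2$. Let $\ell\eqdef\lfloor(1-\epsilon)m-m^{2/3}\rfloor$, and take $X$ and $Y$ as in that lemma. By Lemma~\ref{lem:rate} and $\delta(p')\le\delta$,
\begin{align*}
H(Y\mid X)&=H(G_{p'}(\alt_\ell))-I(X;Y)\\
&\ge(1-\epsilon)m\left(\frac1{p'}-\delta-\frac{\epsilon\delta}2\right)-o(m)\\
&\ge m\left(\frac1p-\delta+\frac{\epsilon\delta}2\right)-o(m).
\end{align*}

The left side is the average of $H(G_p(x))$ over the values $x$ of $X$. By Chebyshev's inequality, $\Pr(|X|>m)\to0$. Also, $H(G_p(x))=O(|x|+1)$ and $\E|X|^2=O(m^2)$. The values with $|x|>m$ therefore contribute $o(m)$ to the average. So some $x$ with $|x|\le m$ satisfies
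\[
H(G_p(x))\ge m\left(\frac1p-\delta+\frac{\epsilon\delta}2\right)-o(m).
\]
Extend $x$ arbitrarily to length $m$. By \eqref{eq:concat} the bound still holds, and by Lemma~\ref{lem:rate} it also holds for $H_k(x)$. Since $H_k(\alt_m)=m(1/p-\delta)+o(m)$, the theorem follows with $c(p)=\epsilon\delta/4$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We decided both halves of the conjecture of \cite{ARR15}. Constant outputs always minimize the input entropy of the deletion channel. Alternating outputs maximize it at all lengths only for $k\le2$, the cases proved in \cite{Ata20,SSBY22,MZ26}. For every larger $k$, and for every fixed fraction of deletions, sufficiently long alternating strings are not maximizers.

A few comparisons are worth recording:
\begin{itemize}
\item The capacity found in \cite{EFSB18} for this system equals $1$ for every fixed seed. The seed matters only in lower-order terms, or when its length is comparable to the number of steps.
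\item Each repeat costs an amount linear in $k$, while the gain from confining hidden pairs is quadratic in $k$. This is why the cases $k\le2$ point in the wrong direction.
\item Repeats help for opposite reasons in the two regimes. For fixed $k$ they are visible, and act as synchronization markers. For a fixed fraction of deletions they are sparse enough to pass for noise.
\end{itemize}

Several questions remain. We have not found the least $m$ for which the alternating strings fail at $k=3$, and we have not treated $k\to\infty$ with $k=o(m)$. Theorem~\ref{th:linear} does not identify the maximizers or their entropy rate. Finally, our results say nothing about the maximum for fixed $m$ and $k\to\infty$. There the relevant question is the autocorrelation conjecture of \cite{AMRR18}, and the alternating strings may still be optimal.

\end{document}
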